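\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RT}{RT}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sk}{\backslash}
\newcommand{\sch}{\mathsf{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp constant in the Moore--Russell character bound\\ via nested ribbon tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

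\begin{abstract}
We determine asymptotically the smallest $B$ such that $|\chi^\lambda(\sigma)|\leq B^{|\sigma|}$ for all permutations $\sigma\in\kS_n$ and all Young diagrams $\lambda\vdash n$ with maximal hook length $s$. Uniformly over the whole range of $s$, it is $(K+o(1))s/n$, where $K$ is an explicit function of $(s+1)/\sqrt n$ which decreases from $2/\sqrt e$ to $1$. Rectangles are extremal. In particular we find, for every $C$, the best constant in the Moore--Russell bound for $C$-balanced diagrams. The proof combines a bound on products of skew dimensions with an extension of the Fomin--Lulov inequality to all cycle types.
\end{abstract}

\section{Introduction}

We identify Young diagrams $\lambda\vdash n$ with irreducible representations of $\kS_n$. We write $d_\lambda$ for the dimension, $\ch^\lambda$ for the character, and $\chi^\lambda=\ch^\lambda/d_\lambda$ for the renormalized character. A permutation $\sigma\in\kS_n$ has $\cyc(\sigma)$ cycles, moves $\supp(\sigma)$ points, and has transposition length $|\sigma|=n-\cyc(\sigma)$. The diagram $\lambda$ has diagonal length $\delta(\lambda)$ and maximal hook length $s(\lambda)=\lambda_1+\lambda_1'-1$, which lies between $2\sqrt n-1$ and $n$. It is called $C$-balanced when $s(\lambda)\leq C\sqrt n$.

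\medskip

Moore and Russell conjectured (see \cite[Conjecture 3]{RS}) that for each $C$ there is a constant $D$ such that
\begin{equation}\label{eq:MR}
|\chi^\lambda(\sigma)|\leq\left(\frac{D}{\sqrt n}\right)^{|\sigma|}
\end{equation}
for all $C$-balanced $\lambda$ and all $\sigma$. The case of bounded supports is due to Biane \cite{Biane}, and that of supports of size $O(\sqrt n)$ to Rattan and \'Sniady \cite{RS}. For arbitrary shapes, F\'eray and \'Sniady \cite{FS} obtained
\begin{equation}\tag{F\'S}\label{eq:FS}
|\chi^\lambda(\sigma)|\leq\left(O(1)\frac{\max(s(\lambda),|\sigma|)}{n}\right)^{|\sigma|},
\end{equation}
and Teyssier \cite[Theorem 1.1]{T25} proved a bound which is better for large supports:
\begin{equation}\tag{T1}\label{eq:T1}
|\chi^\lambda(\sigma)|\leq\left(\frac{O(1)}{\sqrt{|\sigma|}}\right)^{|\sigma|}\max\left(1,\frac{s(\lambda)\sqrt{|\sigma|}}{n}\right)^{\supp(\sigma)}.
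\end{equation}
Very recently, Teyssier \cite{T26} settled the conjecture, with $D=5C^2$, by showing that
\begin{equation}\tag{T2}\label{eq:T2}
|\chi^\lambda(\sigma)|\leq\left(\frac{5\,\delta(\lambda)s(\lambda)^2}{n^2}\right)^{|\sigma|}.
\end{equation}

In this paper we find the best possible base of the exponential, as a function of $n$ and $s(\lambda)$. For $C\geq2$, let $p,q>0$ satisfy $p+q=1$ and $pq=C^{-2}$, and set
\begin{equation}\label{eq:K}
K(C)=e^{-1/2}\,p^{-p/(2q)}\,q^{-q/(2p)}.
\end{equation}
This function decreases from $K(2)=2/\sqrt e\approx1.213$ to $K(\infty)=1$.

\begin{theorem}\label{thm:main}
As $n\to\infty$, uniformly over all $\lambda\vdash n$ and all $\sigma\in\kS_n$,
\begin{equation}\label{eq:main}
|\chi^\lambda(\sigma)|\leq\left(\left(K\Big(\frac{s(\lambda)+1}{\sqrt n}\Big)+o(1)\right)\frac{s(\lambda)}{n}\right)^{|\sigma|}.
\end{equation}
This is optimal for every value of the maximal hook length: uniformly over all integers $s\in[2\sqrt n-1,n]$,
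\begin{equation}\label{eq:sharp}
\max_{\lambda\vdash n\,:\,s(\lambda)=s}\ \max_{\sigma\neq\Id}\ |\chi^\lambda(\sigma)|^{1/|\sigma|}=\left(K\Big(\frac{s+1}{\sqrt n}\Big)+o(1)\right)\frac sn.
\end{equation}
\end{theorem}

Since $\supp(\sigma)\geq|\sigma|$ and $\delta(\lambda)s(\lambda)\geq n$, the bound \eqref{eq:main} implies \eqref{eq:FS}, \eqref{eq:T1} and, for large $n$, \eqref{eq:T2}. For balanced diagrams it gives the best constant in \eqref{eq:MR}.

\begin{theorem}\label{thm:balanced}
Let $C\geq2$. Then, the maximum being over all $C$-balanced $\lambda\vdash n$ and all $\sigma\neq\Id$,
\[
\lim_{n\to\infty}\sqrt n\,\max_{\lambda,\sigma}|\chi^\lambda(\sigma)|^{1/|\sigma|}=C\,K(C).
\]
\end{theorem}

For $C=2$ and $C=3$ the limits are $4/\sqrt e\approx2.43$ and about $3.37$, whereas $5C^2$ equals $20$ and $45$. The function $K$ comes from rectangles: if $\lambda$ is a rectangle, the base in \eqref{eq:main} is equivalent to $d_\lambda^{-1/n}$. So in this case the theorem reads as follows.

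\begin{corollary}\label{cor:rect}
As $n\to\infty$, uniformly over all rectangular $\lambda\vdash n$ and all $\sigma\in\kS_n$, we have $|\ch^\lambda(\sigma)|\leq(1+o(1))^{|\sigma|}\,d_\lambda^{\cyc(\sigma)/n}$.
\end{corollary}

These statements are proved in Section \ref{s:characters}, from two intermediate results. Let $d_\theta$ be the number of standard tableaux of a skew diagram $\theta$. For $0\leq k\leq n$ set
\[
Q_\lambda(k)=\max\left\{\frac{d_\mu\,d_{\lambda\sk\nu}}{d_\lambda}\ :\ \mu\subset\nu\subset\lambda,\ \ |\mu|=\Big\lfloor\frac{n-k}2\Big\rfloor,\ \ |\nu\sk\mu|=k\right\}.
\]
If a uniform standard tableau of $\lambda$ is seen as a growing sequence of diagrams, $Q_\lambda(k)$ is the largest probability of a trajectory for its $k$ central steps. The first intermediate result bounds this probability.

\begin{theorem}\label{thm:skew}
Let $n\geq1$, $\lambda\vdash n$ and $L=s(\lambda)+1$. For every $0\leq k\leq n$,
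\[
Q_\lambda(k)\leq e^{2\sqrt n}\left(K\Big(\frac L{\sqrt n}\Big)\frac Ln\right)^k.
\]
\end{theorem}

We prove Theorem \ref{thm:skew} in Section \ref{s:skew}. In \cite{T26}, quotients of skew dimensions are compared with those in a rectangle containing $\lambda$. To reach the sharp constant we use a different rectangle for each diagonal hook of $\lambda$.

\medskip

The second intermediate result bounds characters by the numbers $Q_\lambda(k)$, with no exponential loss.

\begin{theorem}\label{thm:FL}
For $\sigma\in\kS_n$, let $k_r$ be the number of points lying in cycles of length greater than $r$. As $n\to\infty$, uniformly over all $\lambda\vdash n$ and all $\sigma\in\kS_n$,
\[
|\chi^\lambda(\sigma)|\leq e^{o(n)}\prod_{r\geq1}Q_\lambda(k_r)^{\frac1{r(r+1)}}.
\]
\end{theorem}

If all cycles have length $r$, this gives $|\ch^\lambda(\sigma)|\leq e^{o(n)}d_\lambda^{1/r}$, which is the inequality of Fomin and Lulov \cite{FL} up to the error factor. Larsen and Shalev \cite{LS} extended that inequality to all cycle types in another way, with an error $d_\lambda^{o(1)}$ which is too large to see the constant in \eqref{eq:MR}. Our proof builds on the river ribbon tableaux of \cite{T26}, in which the non-trivial ribbons lie between two blocks of single boxes. We nest one river for each cycle length, and estimate each layer by a skew version of the Fomin--Lulov inequality, proved in Section \ref{s:ribbons}. That step uses a compactness argument, so we obtain no rate for the $o(1)$ in Theorem \ref{thm:main}.

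\section*{Notation}

The box $u=(i,j)$ lies in row $i$ and column $j$, and has content $c(u)=j-i$. The hook of $(i,i)$ in $\lambda$ is denoted by $\lambda^i$, and $[b^a]$ is the rectangle with $a$ rows and $b$ columns. For a (skew) diagram $\theta$ we set $f(\theta)=d_\theta/|\theta|!$. By convention $d_{\lambda\sk\mu}=f(\lambda\sk\mu)=0$ if $\mu\not\subset\lambda$. The \emph{profile} of a diagram $\mu$ is
\[
g_\mu(x)=\#\{i\geq1:\mu_i-i\geq x\},\qquad x\in\bbZ.
\]
If $\mu\subset\nu$, then $\nu\sk\mu$ has $g_\nu(x)-g_\mu(x)$ boxes of content $x$. Schur functions are denoted by $\sch_\theta$, and the hook content formula reads $\sch_\mu(1^a)=f(\mu)\prod_{u\in\mu}(a+c(u))$.

\section{Bounds on skew dimensions}\label{s:skew}

\subsection{The function $K$}

In this section $X$ and $Y$ are independent uniform random variables on $[0,1]$.

\begin{lemma}\label{lem:K}
For all $\alpha,\beta>0$ we have
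\begin{equation}\label{eq:Kint}
(\alpha+\beta)\,K\Big(\frac{\alpha+\beta}{\sqrt{\alpha\beta}}\Big)=\exp\big(1+\bbE\ln(\alpha X+\beta Y)\big).
\end{equation}
The function $K$ is continuous and non-increasing on $[2,\infty]$, and $C\mapsto CK(C)$ is non-decreasing.
\end{lemma}

\begin{proof}
If $p+q=1$, integrating twice gives $\bbE\ln(pX+qY)=-\frac{p^2\ln p+q^2\ln q}{2pq}-\frac32$, and \eqref{eq:Kint} follows by homogeneity. Continuity is clear from \eqref{eq:K}. The function $p\mapsto\bbE\ln(pX+(1-p)Y)$ is concave and symmetric about $1/2$, so $K$ is non-increasing. The function $t\mapsto\bbE\ln(e^tX+e^{-t}Y)$ is convex and even, which gives the last claim with $C=2\cosh t$.
\end{proof}

\subsection{Peeling the first hook}

For Young diagrams $\lambda,\nu$ we set
\[
A_\lambda(\nu)=\frac{f(\lambda\sk\nu)}{f(\lambda)f(\nu)},\qquad\text{and if $\nu\subset[b^a]$,}\qquad
\rho^{a,b}_\lambda(\nu)=\frac{A_\lambda(\nu)}{\prod_{u\in\nu}(a+c(u))(b-c(u))}.
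\]
Write $\kappa\prec\nu$ if $\nu\sk\kappa$ is a horizontal strip, that is, if $\nu_{i+1}\leq\kappa_i\leq\nu_i$ for all $i$. Okounkov and Olshanski \cite[Theorems 8.1 and 11.1]{OO} proved that $f(\lambda\sk\nu)/f(\lambda)$ equals the shifted Schur function
\[
\sch^*_\nu(\lambda)=\sum_T\prod_{u\in\nu}(\lambda_{T(u)}-c(u)),
\]
where $T$ runs over the fillings of $\nu$ by positive integers which decrease weakly along rows and strictly along columns. Separating the entries equal to $1$, and writing $\bar\lambda=[\lambda_2,\lambda_3,\ldots]$, we get
\begin{equation}\label{eq:OO}
f(\nu)A_\lambda(\nu)=\sum_{\kappa\prec\nu}f(\kappa)A_{\bar\lambda}(\kappa)\prod_{u\in\nu\sk\kappa}(\lambda_1-c(u)).
\end{equation}

We also use Holley's criterion \cite{Holley}: if two probability measures on a finite distributive lattice satisfy $P(x\wedge y)P'(x\vee y)\geq P(x)P'(y)$ for all $x,y$, then they can be coupled so that the first sample is below the second. No positivity assumption is needed, by the four functions theorem \cite{AD}.

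\begin{lemma}\label{lem:peel}
Let $\lambda$ be non-empty, $a=\lambda_1'$ and $b=\lambda_1$. Let $\hat\lambda$ be obtained by deleting the first row and the first column of $\lambda$. For all $\mu\subset\nu\subset[b^a]$ there are random diagrams $\hat\mu\subset\hat\nu\subset[(b-1)^{a-1}]$ such that
\[
\rho^{a,b}_\lambda(\mu)=\bbE\,\rho^{a-1,b-1}_{\hat\lambda}(\hat\mu),\qquad
\rho^{a,b}_\lambda(\nu)=\bbE\,\rho^{a-1,b-1}_{\hat\lambda}(\hat\nu),\qquad
g_{\hat\nu}-g_{\hat\mu}\geq g_\nu-g_\mu-1.
\]
\end{lemma}

\begin{proof}
By the branching rule for Schur polynomials, $P_\nu(\kappa)=\mathbf 1_{\kappa\prec\nu}\,\sch_\kappa(1^{a-1})/\sch_\nu(1^a)$ is a probability measure on the diagrams $\kappa\subset[b^{a-1}]$. Dividing \eqref{eq:OO} by $\sch_\nu(1^a)\prod_{u\in\nu}(b-c(u))$ gives
\[
\rho^{a,b}_\lambda(\nu)=\sum_\kappa P_\nu(\kappa)\,\rho^{a-1,b}_{\bar\lambda}(\kappa),
\]
and the same holds for $\mu$.

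Let us check Holley's criterion for $P_\mu$ and $P_\nu$. If $\kappa\prec\mu$ and $\eta\prec\nu$, then $\kappa\cap\eta\prec\mu$ and $\kappa\cup\eta\prec\nu$. By Weyl's formula, $\sch_\kappa(1^{a-1})$ is proportional to $\prod_{i<j<a}(\kappa_i-\kappa_j+j-i)$. For given $i<j$, the factors of $\kappa\cap\eta$ and $\kappa\cup\eta$ lie between those of $\kappa$ and $\eta$ and have the same sum, so their product is at least as large. The criterion holds, and we may sample from $P_\mu$ and $P_\nu$ while preserving inclusion.

The first column of $\bar\lambda$ has length $a-1$. We can therefore apply the transposed construction to the two samples, in the rectangle $[b^{a-1}]$. This produces $\hat\mu\subset\hat\nu$ satisfying the two identities. Finally $\hat\mu\subset\mu$, and $\hat\nu$ is obtained from $\nu$ by removing a horizontal strip and then a vertical strip. Hence $(i+1,j+1)\in\nu$ implies $(i,j)\in\hat\nu$, so that $g_{\hat\nu}\geq g_\nu-1$.
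\end{proof}

\subsection{A bound in terms of diagonal hooks}

Set $W_i(x)=(\lambda_i-x)(\lambda_i'+x)$, and give to each box $u\in\lambda^i$ the positive \emph{weight} $W(u)=W_i(c(u))$. If $\lambda$ has at least $i$ boxes of content $x$, then one of them is in $\lambda^i$. So the product in the next statement is a product of weights of $|\nu\sk\mu|$ distinct boxes of $\lambda$.

\begin{proposition}\label{prop:hooks}
For all $\mu\subset\nu\subset\lambda$,
\[
\frac{A_\lambda(\nu)}{A_\lambda(\mu)}\leq\prod_{x\in\bbZ}\ \prod_{i=1}^{g_\nu(x)-g_\mu(x)}W_i(x).
\]
\end{proposition}

With $W_1$ in place of each $W_i$, this is the comparison with the bounding rectangle used in \cite{T26}.

\begin{proof}
We use induction on $\delta(\lambda)$, the empty diagram being trivial. Take $\hat\mu,\hat\nu$ from Lemma \ref{lem:peel}, and set $g=g_\nu-g_\mu$ and $\hat g=g_{\hat\nu}-g_{\hat\mu}$. If $\hat\nu\subset\hat\lambda$, the induction hypothesis gives
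\[
\frac{\rho^{a-1,b-1}_{\hat\lambda}(\hat\nu)}{\rho^{a-1,b-1}_{\hat\lambda}(\hat\mu)}
\leq\prod_x\prod_{i=2}^{\hat g(x)+1}\frac{(\lambda_i-1-x)(\lambda_i'-1+x)}{(b-1-x)(a-1+x)}
\leq\prod_x\prod_{i=2}^{g(x)}\frac{W_i(x)}{W_1(x)}=:w.
\]
Here we used $\hat g+1\geq g$, and $\frac{p-1}{q-1}\leq\frac pq\leq1$ for $1<p\leq q$. If $\hat\nu\not\subset\hat\lambda$, then $\rho^{a-1,b-1}_{\hat\lambda}(\hat\nu)=0$. So $\rho^{a-1,b-1}_{\hat\lambda}(\hat\nu)\leq w\,\rho^{a-1,b-1}_{\hat\lambda}(\hat\mu)$ in both cases, and taking expectations yields $\rho^{a,b}_\lambda(\nu)\leq w\,\rho^{a,b}_\lambda(\mu)$. This is the claim, because $\prod_{u\in\nu\sk\mu}(a+c(u))(b-c(u))=\prod_xW_1(x)^{g(x)}$.
\end{proof}

\subsection{Comparison with rectangles}

Fix $\lambda\vdash n$ and $L=\lambda_1+\lambda_1'$. Since $L^2\geq4n$, there are real numbers $0<\alpha\leq\beta$ with $\alpha+\beta=L$ and $\alpha\beta=n$. They are the sides of a rectangle with the same area and perimeter as $\lambda$. Set
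\[
Z=\alpha X+\beta Y,\qquad D=\min(Z,L-Z).
\]

\begin{lemma}\label{lem:coupling}
A uniform random box $u$ of $\lambda$ can be coupled with $Z$ so that $W(u)\leq Z(L-Z)(1+1/D)$.
\end{lemma}

\begin{proof}
Let $L_i=\lambda_i+\lambda_i'$. When $u$ runs over $\lambda^i$, the integer $y=\lambda_i'+c(u)$ runs from $i$ to $L_i-i$, and $W(u)=y(L_i-y)$. Set $\Delta(u)=\min(y,L_i-y)$, so that $W(u)\leq\Delta(u)(L-\Delta(u))$. If $\Delta(u)\leq D+1$, this is at most $(D+1)(L-D)$, which is the required bound. It is therefore enough to show that, for $0\leq v\leq L/2$, at most $n\,\bbP(D>v)$ boxes satisfy $\Delta(u)>v+1$. We call these boxes deep. Note that
\begin{equation}\label{eq:lawD}
n\,\bbP(D\leq v)=\int_0^\alpha2(v-t)_+\,dt,\qquad n\,\bbP(D>v)=\int_0^\alpha\big(L-2\max(t,v)\big)\,dt.
\end{equation}

As $L_i$ is non-increasing, the hooks which contain a deep box are $\lambda^1,\ldots,\lambda^m$ for some $m\geq0$. For $i\leq m$, the number of deep boxes in $\lambda^i$ is at most
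\[
L-2\max(i,v+1)+1\leq\int_{i-1}^i\big(L-2\max(t,v)\big)\,dt,
\]
and the number of other boxes in $\lambda^i$ is
\[
2(\lfloor v\rfloor+2-i)_+\geq\int_{i-1}^i2(v-t)_+\,dt.
\]
If $m\leq\alpha$, summing the first estimate shows that at most $n\,\bbP(D>v)$ boxes are deep. If $m>\alpha$, summing the second shows that at least $n\,\bbP(D\leq v)$ boxes are not deep, which is the same conclusion.
\end{proof}

Let $z:[0,1]\to[0,1]$ be the inverse of the distribution function of $|2Z/L-1|$, and for $0\leq\tau<1$ set
\[
\phi(\tau)=\frac12\ln\frac{1-z(\tau)^2}{1-\tau^2}.
\]

\begin{lemma}\label{lem:phi}
For $0\leq x\leq1$ we have $\int_0^x\phi(\tau)\,d\tau\leq x\ln K(L/\sqrt n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:lawD}, $D$ has density $2\min(v,\alpha)/n$ on $[0,L/2]$. So $|2Z/L-1|=1-2D/L$ has a non-increasing density, and $z$ is convex with $z(0)=0$ and $z(1)=1$. It follows that $z(\tau)\leq\tau$ and $z'(\tau)\leq(1-z(\tau))/(1-\tau)$. Hence
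\[
\phi'(\tau)=\frac\tau{1-\tau^2}-\frac{zz'}{1-z^2}\geq\frac1{1-\tau}\left(\frac\tau{1+\tau}-\frac z{1+z}\right)\geq0,
\]
and $\int_0^x\phi\leq x\int_0^1\phi$. Since $Z$ and $L-Z$ have the same law, \eqref{eq:Kint} gives
\[
\int_0^1\phi=\frac12\,\bbE\ln\frac{4Z(L-Z)}{L^2}-(\ln2-1)=1+\bbE\ln\frac ZL=\ln K\Big(\frac L{\sqrt n}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Let $\mu,\nu$ attain the maximum defining $Q_\lambda(k)$, and let $t=|\mu|$. We have
\[
Q_\lambda(k)^2=\frac{d_\mu d_{\lambda\sk\mu}}{d_\lambda}\cdot\frac{d_\nu d_{\lambda\sk\nu}}{d_\lambda}\cdot\frac{A_\lambda(\nu)}{A_\lambda(\mu)}\cdot\prod_{j=t+1}^{t+k}\frac1{j(n+1-j)},
\]
and the first two factors are at most $1$. By Proposition \ref{prop:hooks}, the third factor is at most the product of the weights of $k$ distinct boxes. Lemma \ref{lem:coupling} then gives
\[
\ln\frac{A_\lambda(\nu)}{A_\lambda(\mu)}\leq n\int_0^{k/n}\ln\Big(\frac{L^2}4\big(1-z(\tau)^2\big)\Big)d\tau+n\,\bbE[1/D].
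\]
Since $L/2\leq n/\alpha$ and $1+\ln x\leq2\sqrt x$, we have $n\,\bbE[1/D]=2\alpha\big(1+\ln\frac L{2\alpha}\big)\leq4\sqrt n$.

The indices $t<j\leq t+k$ give the $k$ largest values of $j(n+1-j)$, and $j(n+1-j)\geq y(n-y)$ for $y\in[j-1,j]$. Therefore
\[
\sum_{j=t+1}^{t+k}\ln\big(j(n+1-j)\big)\geq\int_{(n-k)/2}^{(n+k)/2}\ln\big(y(n-y)\big)dy=n\int_0^{k/n}\ln\Big(\frac{n^2}4(1-\tau^2)\Big)d\tau.
\]
Altogether $\ln Q_\lambda(k)\leq k\ln(L/n)+n\int_0^{k/n}\phi+2\sqrt n$, and we apply Lemma \ref{lem:phi}.
\end{proof}

\section{Bounds on the number of ribbon tableaux}\label{s:ribbons}

An $r$-ribbon is a connected skew diagram with $r$ boxes and no $2\times2$ square. In this section $\theta=\nu\sk\mu$ is a skew diagram with $|\nu|\leq n$ and $|\theta|=k$. We denote by $\RT_r(\theta)$ the number of ways to go from $\mu$ to $\nu$ through Young diagrams by adding one $r$-ribbon at a time. Our goal is to compare $\RT_r(\theta)$ with $d_\theta^{1/r}$.

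\subsection{Removing lines}

We use the stairs decomposition of \cite{OTT,T25}. For $i\geq1$, the two \emph{lines of index $i$} of $\theta$ are the sets $\{(i,j)\in\theta:j\geq i\}$ and $\{(j,i)\in\theta:j>i\}$. We also need the Naruse hook length formula \cite{Naruse,MPP}:
\[
f(\nu\sk\mu)=\sum_E\ \prod_{u\in\nu,\ u\notin E}\frac1{h(u)}.
\]
Here $h(u)$ is the hook length of $u$ in $\nu$, and $E$ runs over the excited diagrams of $\mu$ in $\nu$. These are the sets obtained from $\mu$ by repeatedly moving a box $(i,j)$ to $(i+1,j+1)$, a move being allowed when $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ are unoccupied boxes of $\nu$.

\begin{lemma}\label{lem:lines}
Let $\ell\geq0$. Let $l_1,\ldots,l_{2\ell}$ be the lengths of the lines of $\theta$ of index at most $\ell$, and let $\theta^\circ$ be the skew diagram formed by the other boxes of $\theta$. Then
\[
f(\theta)\leq\frac{f(\theta^\circ)}{l_1!\cdots l_{2\ell}!}\leq f(\theta)\exp\Big(\pi\sqrt n\,\min\big(2\ell,\sqrt{2k}\big)\Big).
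\]
\end{lemma}

\begin{proof}
The number $f(\theta)$ is the probability that a uniform labeling of $\theta$ is standard. Forgetting the constraints between different pieces gives the first inequality. For the second one, we keep in the Naruse formula only the excited diagrams in which no box of the first $\ell$ rows or columns has moved. This gives
\[
f(\theta)\geq f(\theta^\circ)\prod_{u\in\theta,\ u\notin\theta^\circ}\frac1{h(u)}.
\]
A line of length $l\geq1$ in row $i$ consists of the boxes $u_m=(i,j_m)$, where $j_m=\nu_i+1-m$ and $1\leq m\leq l$. We have $h(u_m)\leq m+n/j_m$ and $j_m\geq(l+1-m)\nu_i/l$. Using $\ln(1+x)\leq\sqrt x$, we obtain
\[
\ln\frac{h(u_1)\cdots h(u_l)}{l!}\leq\sqrt{\frac{nl}{\nu_i}}\sum_{m=1}^l\frac1{\sqrt{m(l+1-m)}}\leq\sqrt{\frac{nl}{\nu_i}}\int_0^l\frac{dy}{\sqrt{y(l-y)}}=\pi\sqrt{\frac{nl}{\nu_i}}.
\]
With $\delta=\delta(\nu)$ we have $\nu_i\geq\max(l,\delta)$, so this is at most $\pi\sqrt n\min(1,\sqrt{l/\delta})$. The same holds for lines in columns. We sum over the non-empty lines. There are at most $2\min(\ell,\delta)$ of them, and $\sum\sqrt{l/\delta}\leq\sqrt{2k}$ by the Cauchy--Schwarz inequality.
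\end{proof}

\subsection{A bound for all ribbon sizes}

\begin{proposition}\label{prop:crude}
For every $r\geq1$ we have $\RT_r(\theta)^r\leq(er)^k\,e^{\pi\sqrt{2nk}}\,d_\theta$.
\end{proposition}

\begin{proof}
We may assume $k\geq1$. Let $l_1,l_2,\ldots$ be the lengths of all non-empty lines of $\theta$. Give the mass $(l_i/k)^{1/r}$ to each box of the $i$-th of these lines, and to each ribbon the product of the masses of its boxes. The mass of an $r$-ribbon is at most $l_i/k$ for some line $i$ that it meets.

Let $\mu\subset\kappa\subset\nu$. If a ribbon can be added to $\kappa$ and meets a line, it contains the first box of this line which is not in $\kappa$. Moreover, such a ribbon is determined by its contents, which form an interval of $r$ integers. So each line meets at most $r$ addable $r$-ribbons, and the total mass of the $r$-ribbons which can be added to $\kappa$ inside $\nu$ is at most $r\sum_il_i/k=r$. Iterating $k/r$ times gives $\RT_r(\theta)\prod_i(l_i/k)^{l_i/r}\leq r^{k/r}$. Hence
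\[
\RT_r(\theta)^r\leq\frac{r^kk^k}{\prod_il_i^{l_i}}\leq(er)^k\frac{k!}{\prod_il_i!},
\]
and we apply Lemma \ref{lem:lines} with $\ell=\delta(\nu)$.
\end{proof}

\subsection{Sampled diagrams}

Fix $r\geq1$. For $1\leq j\leq r$, the \emph{$j$-th sample} of a diagram $\mu$ is the Young diagram
\[
\mu^{[j]}=\big\{(p,q):\ \big(r(p-1)+j,\ r(q-1)+j\big)\in\mu\big\},
\]
and we set $\theta^{[j]}=\nu^{[j]}\sk\mu^{[j]}$. If $i=r(p-1)+j$, then $\mu^{[j]}_p-p\geq x$ if and only if $\mu_i-i\geq rx$. Thus
\begin{equation}\label{eq:sample}
g_{\mu^{[j]}}(x)=\left\lceil\frac{g_\mu(rx)-j+1}r\right\rceil.
\end{equation}

We will use the inequality
\begin{equation}\label{eq:LPP}
f(\nu\sk\mu)\,f(\eta\sk\kappa)\leq f\big((\nu\cup\eta)\sk(\mu\cup\kappa)\big)\,f\big((\nu\cap\eta)\sk(\mu\cap\kappa)\big),
\end{equation}
which is a specialization of a theorem of Lam, Postnikov and Pylyavskyy \cite[Theorem 5]{LPP}, see also \cite[Corollary 3.3]{CP}. The idea of combining it with translations in order to balance shapes also comes from \cite{LPP}.

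\begin{lemma}\label{lem:sample}
If $\RT_r(\theta)\neq0$, then $\sum_j|\theta^{[j]}|=k/r$ and $\RT_r(\theta)\leq(k/r)!\,\prod_{j=1}^rf(\theta^{[j]})$.
\end{lemma}

\begin{proof}
The samples consist of the boxes of $\theta$ whose content is a multiple of $r$, and each $r$-ribbon contains exactly one such box. This proves the first claim.

Consider pairs $G=(g,g')$ of functions $\bbZ\to\bbZ$ with increments in $\{-1,0\}$, such that $g'-g$ is non-negative and finitely supported. Operations on pairs are understood pointwise. The set $\{(i,i+x):g(x)<i\leq g'(x)\}$ is a translate of a skew diagram, so $f(G)$ makes sense. We have $f(G+1)=f(G)$, and \eqref{eq:LPP} becomes $f(G)f(G')\leq f(\max(G,G'))f(\min(G,G'))$.

Adding an $r$-ribbon to $\mu$ amounts to moving one element of $\{\mu_i-i:i\geq1\}$ up by $r$, to a vacant position \cite[Section 2.7]{JK}. The residue classes modulo $r$ evolve independently. So if we set
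\[
g_\mu^j(x)=\#\{i\geq1:\mu_i-i\geq rx,\ \mu_i-i\equiv j\bmod r\},\qquad G_j=(g_\mu^j,g_\nu^j),
\]
we have $\RT_r(\theta)=(k/r)!\prod_jf(G_j)$ and $\sum_jG_j(x)=(g_\mu(rx),g_\nu(rx))$.

We now modify the $G_j$, keeping their sum and not decreasing $\prod_jf(G_j)$. As long as some $G_i-G_j$ takes a value at least $2$, replace $(G_i,G_j)$ by
\[
\big(\min(G_i,G_j+1),\ \max(G_i-1,G_j)\big).
\]
This changes a pair of values $(p,q)$ into $(q+1,p-1)$ when $p\geq q+2$, and leaves the other values unchanged. There is a fixed $N$ such that all the differences $G_i-G_j$ stay constant for $x\geq N$ and for $x\leq-N$. So each step decreases the sum of the squares of all values at $|x|\leq N$, and the process stops. Replacing pairs by their maximum and minimum, we then sort the family, and reach $G_1\geq\cdots\geq G_r\geq G_1-1$. Such a family is determined by its sum, and by \eqref{eq:sample} it is $G_j=(g_{\mu^{[j]}},g_{\nu^{[j]}})$.
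\end{proof}

\subsection{A bound for fixed ribbon sizes}

Consider a sequence of skew diagrams $\theta=\nu\sk\mu$ and a sequence of scales $m\to\infty$. We say that $\theta$ \emph{converges at scale $m$} if $\nu$ has at most $Mm$ rows and columns for some constant $M$, and if $g_\mu(\lfloor mx\rfloor)/m$ and $g_\nu(\lfloor mx\rfloor)/m$ converge uniformly. The pair of limits is the \emph{limit shape}.

The number $\sch_\theta(1^N)$ counts lozenge tilings, and the variational principle of Cohn, Kenyon and Propp \cite{CKP} has the following consequence. \emph{If $\theta$ converges at scale $m$ and $N/m\to T>M$, then $m^{-2}\ln\sch_\theta(1^N)$ has a finite limit, which depends only on $T$ and on the limit shape.} In this form it is the Schur case, without drift, of \cite[Theorem 1.7]{GH}. We do not need the value of the limit.

Set $v_m(\theta)=\ln\big(m^{|\theta|}f(\theta)\big)$. For regular limit shapes, the next lemma appears in \cite{MPT}.

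\begin{lemma}\label{lem:limit}
If $\theta$ converges at scale $m$, then $v_m(\theta)/m^2$ has a finite limit, which depends only on the limit shape.
\end{lemma}

\begin{proof}
Expand $\sch_\theta=\sum_\eta c_\eta\sch_\eta$, with $c_\eta\geq0$ and $\eta\subset\nu$. Then $f(\theta)=\sum_\eta c_\eta f(\eta)$. Let $T\geq2M$ and $N=\lceil Tm\rceil$. All contents are at most $Mm$ in absolute value, so the hook content formula gives
\[
\big|\ln\sch_\theta(1^N)-|\theta|\ln(N/m)-v_m(\theta)\big|\leq2|\theta|M/T\leq2M^3m^2/T.
\]
After division by $m^2$, the first two terms on the left converge to limits which depend only on $T$ and on the limit shape. It remains to let $T\to\infty$.
\end{proof}

\begin{proposition}\label{prop:fine}
Fix $r\geq1$. As $n\to\infty$, uniformly over all $\theta=\nu\sk\mu$ with $|\nu|\leq n$, we have $\RT_r(\theta)^r\leq e^{o(n)}d_\theta$.
\end{proposition}

\begin{proof}
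Assume that $\RT_r(\theta)\neq0$ and let $m=\sqrt n$. It is enough to prove that
\begin{equation}\label{eq:goal}
r\sum_{j=1}^rv_{m/r}(\theta^{[j]})\leq v_m(\theta)+o(n).
\end{equation}
Indeed, Lemma \ref{lem:sample} then gives $\RT_r(\theta)^r\leq e^{o(n)}(k/r)!^r\,r^kf(\theta)$, and $(k/r)!^r\,r^k\leq(k+1)^rk!$ since the central multinomial coefficient is the largest one.

Fix $\varepsilon>0$ and let $\ell=\lceil\varepsilon m/r\rceil$. Let $\theta^\circ$ be obtained by deleting the first $r\ell$ rows and columns of $\nu$ and $\mu$. Deleting the first $\ell$ rows and columns of $\theta^{[j]}$ leaves $(\theta^\circ)^{[j]}$. Write $\psi_m(l)=\ln(m^l/l!)$. By Lemma \ref{lem:lines},
\begin{align*}
v_m(\theta)&\geq v_m(\theta^\circ)+\sum\psi_m(l)-2\pi r\ell m,\\
\sum_jv_{m/r}(\theta^{[j]})&\leq\sum_jv_{m/r}\big((\theta^\circ)^{[j]}\big)+\sum\psi_{m/r}(l'),
\end{align*}
where $l$ runs over the lengths of the $2r\ell$ deleted lines of $\theta$, and $l'$ over those of the $2r\ell$ deleted lines of the samples.

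We first compare the lines. A line of index $p$ of $\theta^{[j]}$ consists of every $r$-th box of the corresponding line of index $r(p-1)+j$ of $\theta$. This pairs the lines in such a way that $|rl'-l|<r$. Since $(rl')!\leq r^{rl'}l'!^r$, we get
\[
r\,\psi_{m/r}(l')\leq\psi_m(rl')\leq\psi_m(l)+r\ln(n+r).
\]
The total error over all lines is $O(\sqrt n\ln n)$.

We then compare the remaining parts. The outer diagram of $\theta^\circ$ has at most $n/(r\ell)\leq m/\varepsilon$ rows and columns. Profiles are Lipschitz, so every sequence of such $\theta^\circ$ has a subsequence which converges at scale $m$. By \eqref{eq:sample}, along this subsequence each $(\theta^\circ)^{[j]}$ converges at scale $m/r$ to the same limit shape. Lemma \ref{lem:limit} thus shows that, uniformly in $\theta$,
\[
r^2\,v_{m/r}\big((\theta^\circ)^{[j]}\big)=v_m(\theta^\circ)+o(n).
\]
So \eqref{eq:goal} holds with the error $2\pi\varepsilon n+o(n)$, and $\varepsilon$ is arbitrary.
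\end{proof}

\section{Bounds on characters}\label{s:characters}

\subsection{Nested ribbon tableaux}

Let $(r_1,\ldots,r_c)$ be the cycle lengths of $\sigma$, listed in any order. By the Murnaghan--Nakayama rule and the triangle inequality, $|\ch^\lambda(\sigma)|$ is at most the number of ribbon tableaux of $\lambda$ with this weight, that is, the number of ways to build $\lambda$ by adding an $r_1$-ribbon, then an $r_2$-ribbon, and so on. We will use an order in which the lengths first increase and then decrease. The layers cannot be exactly centered, and the next lemma deals with this.

\begin{lemma}\label{lem:shift}
Let $\mu\subset\nu\subset\lambda\vdash n$ and $k=|\nu\sk\mu|$. If $|\mu|$ differs from $\lfloor(n-k)/2\rfloor$ by at most $j$, then $d_\mu d_{\lambda\sk\nu}\leq n^jd_\lambda Q_\lambda(k)$.
\end{lemma}

\begin{proof}
Suppose that $|\mu|<\lfloor(n-k)/2\rfloor$. Then $d_{\lambda\sk\nu}$ is a sum of at most $n$ terms $d_{\lambda\sk\nu^+}$, where $\nu^+$ is $\nu$ with one more box. Take the largest term, and add to $\mu$ a box of $\nu^+$ to get a diagram $\mu^+$. Then $d_\mu d_{\lambda\sk\nu}\leq n\,d_{\mu^+}d_{\lambda\sk\nu^+}$. If $|\mu|$ is too large, we expand $d_\mu$ instead, and remove a box from both diagrams. We repeat this at most $j$ times.
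\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FL}]
Let $R=\lceil n^{1/4}\rceil$. Go through the cycles of length at most $R$ by increasing length, and append each of them to one of two lists, always choosing a list of smallest total length. Once all cycles of length at most $r$ are placed, the two totals differ by at most $r$. We order the cycles as follows: the first list, then the cycles of length greater than $R$, then the second list reversed.

A ribbon tableau with this weight determines a chain
\[
\emptyset=\mu_0\subset\mu_1\subset\cdots\subset\mu_R\subset\nu_R\subset\cdots\subset\nu_1\subset\nu_0=\lambda,
\]
in which the $r$-ribbons fill the two layers $\mu_r\sk\mu_{r-1}$ and $\nu_{r-1}\sk\nu_r$, and $|\nu_r\sk\mu_r|=k_r$. The number of diagrams of a given size at most $n$ is $e^{O(\sqrt n)}$, so there are $e^{O(R\sqrt n)}=e^{o(n)}$ chains. The central part $\nu_R\sk\mu_R$ contains at most $n/R$ ribbons, and each can be added in at most $n$ ways. So it can be filled in $e^{o(n)}$ ways. It follows that for some chain,
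\[
|\ch^\lambda(\sigma)|\leq e^{o(n)}\prod_{r=1}^R\RT_r(\mu_r\sk\mu_{r-1})\,\RT_r(\nu_{r-1}\sk\nu_r).
\]

Set $N_r=d_{\mu_r\sk\mu_{r-1}}d_{\nu_{r-1}\sk\nu_r}$ for $r\leq R$, and $N_r=1$ for $r>R$. Fix an integer $r_0$. We apply Proposition \ref{prop:fine} to the layers with $r\leq r_0$, and Proposition \ref{prop:crude} to the others. The sizes $k$ of the layers add up to at most $n$. By the Cauchy--Schwarz inequality, the total logarithmic error coming from the layers with $r>r_0$ is therefore
\[
\sum\frac{k\ln(er)+\pi\sqrt{2nk}}r\leq n\left(\frac{\ln(er_0)}{r_0}+\frac{2\pi}{\sqrt{r_0}}\right).
\]
Since $r_0$ is arbitrary, and $\frac1r=\sum_{i\geq r}\frac1{i(i+1)}$, we obtain
\begin{equation}\label{eq:layers}
|\ch^\lambda(\sigma)|\leq e^{o(n)}\prod_{r\geq1}N_r^{1/r}=e^{o(n)}\prod_{r\geq1}(N_1\cdots N_r)^{\frac1{r(r+1)}}.
\end{equation}

For $r\leq R$, concatenating standard tableaux and using Lemma \ref{lem:shift} gives
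\[
N_1\cdots N_r\leq d_{\mu_r}d_{\lambda\sk\nu_r}\leq n^rd_\lambda Q_\lambda(k_r).
\]
For $r>R$ we have $N_1\cdots N_r\leq d_\lambda\leq n^nd_\lambda Q_\lambda(k_r)$, because $Q_\lambda(k_r)\geq1/d_\lambda\geq n^{-n}$. In \eqref{eq:layers}, these powers of $n$ contribute $n^{O(\ln R+n/R)}=e^{o(n)}$. The exponents $\frac1{r(r+1)}$ sum to $1$, so dividing by $d_\lambda$ gives the theorem.
\end{proof}

\subsection{Permutations with small support}

The factor $e^{o(n)}$ is harmless only when $|\sigma|$ has order $n$. For smaller supports we need a bound with no error term. As in \cite{T26}, we put the non-trivial cycles in the middle, but we work with Young's orthogonal form and keep track of cancellations.

Write $\mu\nearrow\nu$ if $\nu$ is $\mu$ with one more box. Given $\mu$, let $x_\nu=c(\nu\sk\mu)$ for $\mu\nearrow\nu$, and $y_\kappa=c(\mu\sk\kappa)$ for $\kappa\nearrow\mu$. Kerov's formulas for the transition and cotransition measures \cite{Kerov93,Kerov00} state that
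\[
\mathcal G(z):=\frac{\prod_\kappa(z-y_\kappa)}{\prod_\nu(z-x_\nu)}=\sum_\nu\frac{f(\nu)/f(\mu)}{z-x_\nu},\qquad\frac1{\mathcal G(z)}=z-\sum_\kappa\frac{f(\kappa)/f(\mu)}{z-y_\kappa}.
\]
Consider the sum $\sum_\nu\frac{f(\nu)/f(\mu)}{(x_\nu-y_\kappa)(x_\nu-y_\eta)}$ for $\kappa,\eta\nearrow\mu$. If $\kappa\neq\eta$, it equals $-\frac{\mathcal G(y_\kappa)-\mathcal G(y_\eta)}{y_\kappa-y_\eta}=0$. If $\kappa=\eta$, it equals $-\mathcal G'(y_\kappa)=f(\mu)/f(\kappa)$. Hence for all real numbers $(a_\kappa)$,
\begin{equation}\label{eq:isometry}
\sum_{\nu:\,\mu\nearrow\nu}\frac{f(\nu)}{f(\mu)}\Bigg(\sum_{\kappa\nearrow\mu}\frac{a_\kappa}{x_\nu-y_\kappa}\Bigg)^2=\sum_{\kappa\nearrow\mu}\frac{f(\mu)}{f(\kappa)}\,a_\kappa^2.
\end{equation}

\begin{proposition}\label{prop:small}
Let $\lambda\vdash n$ and $L=s(\lambda)+1$. If $\sigma\in\kS_n$ has support size $k<n$, then
\[
|\chi^\lambda(\sigma)|\leq\left(\frac L{\sqrt{n^2-k^2}}\right)^{|\sigma|}.
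\]
\end{proposition}

\begin{proof}
Let $t=\lfloor(n-k)/2\rfloor$. Up to conjugation, $\sigma$ is the product of the transpositions $(j\ j+1)$ over a set $J\subset\{t+1,\ldots,t+k-1\}$ of size $|\sigma|$. For $j\in J$ we have $4j(n-j)\geq n^2-k^2$.

For a standard tableau $T$, let $c_j(T)$ be the content of the box containing $j$. In Young's orthogonal form, $(j\ j+1)$ maps the basis vector $e_T$ to $(c_{j+1}(T)-c_j(T))^{-1}e_T$ plus a multiple of $e_{(j\,j+1)T}$. A non-empty product of distinct adjacent transpositions is never the identity, so
\[
\ch^\lambda(\sigma)=\sum_T\prod_{j\in J}\frac1{c_{j+1}(T)-c_j(T)}.
\]
For $\kappa\nearrow\mu$ with $|\mu|=j$, let $F(\kappa,\mu)$ be the sum of $\prod_{i\in J,\,i<j}(c_{i+1}(T)-c_i(T))^{-1}$ over the standard tableaux $T$ of $\mu$ which have $j$ in the box $\mu\sk\kappa$. Set
\[
E_j=\sum_{\mu\vdash j}d_{\lambda\sk\mu}\sum_{\kappa\nearrow\mu}\frac{F(\kappa,\mu)^2}{d_\kappa}.
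\]
Then $E_1=d_\lambda$, and $\ch^\lambda(\sigma)^2\leq d_\lambda E_n$ by the Cauchy--Schwarz inequality. Let $1\leq j<n$, $\mu\vdash j$ and $\mu\nearrow\nu$.

If $j\notin J$, then $F(\mu,\nu)=\sum_\kappa F(\kappa,\mu)$, so $F(\mu,\nu)^2/d_\mu\leq\sum_\kappa F(\kappa,\mu)^2/d_\kappa$. Since $\sum_\nu d_{\lambda\sk\nu}=d_{\lambda\sk\mu}$, we get $E_{j+1}\leq E_j$.

If $j\in J$, then $F(\mu,\nu)=\sum_\kappa F(\kappa,\mu)/(x_\nu-y_\kappa)$. Proposition \ref{prop:hooks} gives $A_\lambda(\nu)\leq\frac{L^2}4A_\lambda(\mu)$, that is,
\[
d_{\lambda\sk\nu}\leq\frac{L^2}{4(n-j)}\,\frac{f(\nu)}{f(\mu)}\,d_{\lambda\sk\mu}.
\]
Using \eqref{eq:isometry} and $f(\mu)/f(\kappa)=d_\mu/(jd_\kappa)$, we deduce that
\[
\sum_\nu d_{\lambda\sk\nu}\frac{F(\mu,\nu)^2}{d_\mu}\leq\frac{L^2}{4j(n-j)}\,d_{\lambda\sk\mu}\sum_\kappa\frac{F(\kappa,\mu)^2}{d_\kappa}.
\]
Summing over $\mu$ gives $E_{j+1}\leq\frac{L^2}{n^2-k^2}E_j$. Therefore $\chi^\lambda(\sigma)^2\leq\big(\frac{L^2}{n^2-k^2}\big)^{|J|}$.
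\end{proof}

\subsection{Bounds on characters for all permutations}

\begin{proof}[Proof of the upper bound \eqref{eq:main}]
Let $L=s(\lambda)+1=(1+o(1))s(\lambda)$ and $K=K(L/\sqrt n)\geq1$. Fix $0<\varepsilon<1$. If $\supp(\sigma)\leq\varepsilon n$, Proposition \ref{prop:small} gives
\[
|\chi^\lambda(\sigma)|\leq\left(\frac1{\sqrt{1-\varepsilon^2}}\,\frac{KL}n\right)^{|\sigma|}.
\]
Otherwise $|\sigma|\geq\varepsilon n/2$. A point in a cycle of length $l$ contributes $1-1/l$ to the sum $\sum_r\frac{k_r}{r(r+1)}$, so this sum equals $n-\cyc(\sigma)=|\sigma|$. Theorems \ref{thm:FL} and \ref{thm:skew} then give
\[
|\chi^\lambda(\sigma)|\leq e^{o(n)}\left(\frac{KL}n\right)^{|\sigma|}=\left((1+o(1))\frac{KL}n\right)^{|\sigma|}.
\]
Since $\varepsilon$ is arbitrary, \eqref{eq:main} follows.
\end{proof}

\subsection{Sharpness of the bound}

The hook lengths of the rectangle $[b^a]$, of size $N=ab$, are the numbers $i+j-1$ with $i\leq a$ and $j\leq b$. By concavity, $\ln(i+j-1)\geq\int_{i-1}^i\int_{j-1}^j\ln(x+y)\,dy\,dx$. So the hook length formula, \eqref{eq:Kint} and $N!\leq eN(N/e)^N$ give
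\begin{equation}\label{eq:rect}
d_{[b^a]}\leq eN\left(\frac N{(a+b)\,K\big((a+b)/\sqrt N\big)}\right)^N.
\end{equation}

\begin{proof}[Proof of \eqref{eq:sharp}]
Only the lower bound remains. Let $L=s+1$, and let $\alpha\leq\beta$ be the real numbers with sum $L$ and product $n$. Set $a=\lceil\alpha\rceil$ and $b=L-a$. Since $\lfloor L/2\rfloor\lceil L/2\rceil=\lfloor L^2/4\rfloor\geq n$, we have $\alpha\leq a\leq L/2$. Hence $a\leq b$ and $(a-1)b<n\leq ab$. The diagram
\[
\lambda=[b^{a-1},\,n-(a-1)b]
\]
has size $n$ and maximal hook length $s$. (If $a=1$, then $s=b=n$.) To prove uniformity in $s$, we may pass to a subsequence along which $a$ either tends to infinity or is constant.

Suppose that $a\to\infty$. Let $\sigma$ have cycle lengths $|\lambda^1|,|\lambda^2|,\ldots$. When the ribbons are peeled from the longest to the shortest, the Murnaghan--Nakayama rule has a single term. So $|\ch^\lambda(\sigma)|=1$, and $|\sigma|=n-\delta(\lambda)\geq n-a$. With $N=ab$, both $N/n$ and $N/|\sigma|$ are $1+O(1/a)$, and the base of the power in \eqref{eq:rect} has order $a$. Since $d_\lambda\leq d_{[b^a]}$ and $K$ is continuous on $[2,\infty]$, we get
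\[
|\chi^\lambda(\sigma)|^{1/|\sigma|}=d_\lambda^{-1/|\sigma|}\geq(1-o(1))\,K\Big(\frac L{\sqrt n}\Big)\frac Ln.
\]

Suppose that $a$ is constant. Then $K(L/\sqrt n)\to1$, and we may assume that each $\lambda_i/n$ has a limit $x_i$, with $x_1=\lim s/n>0$. If $\sigma$ is a cycle of fixed length $r\geq2$, the theorem of Vershik and Kerov \cite{VK} gives $\chi^\lambda(\sigma)\to\sum_ix_i^r\geq x_1^r$. So the lower limit of the left-hand side of \eqref{eq:sharp} is at least $x_1^{r/(r-1)}$, and we let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
By Lemma \ref{lem:K}, the function $C\mapsto CK(C)$ is continuous and non-decreasing. The result follows by taking the maximum of \eqref{eq:sharp} over $s\leq C\sqrt n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rect}]
By \eqref{eq:rect}, the base in \eqref{eq:main} is at most $(1+o(1))d_\lambda^{-1/n}$. We multiply \eqref{eq:main} by $d_\lambda$ and use $n-|\sigma|=\cyc(\sigma)$.
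\end{proof}

\end{document}
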